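\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{Calabi-Yau threefolds with Brauer groups of order $7$, $11$, $13$,
$17$, $19$ and $29$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

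\section*{Introduction}

The Brauer group of a smooth projective Calabi-Yau threefold $X$ is a
topological invariant: because $H^2(X,\cO_X)$ vanishes, the exponential
sequence identifies $\Br(X)$ with the torsion subgroup of $H^3(X,\ZZ)$.
It appears in string theory as discrete torsion \cite{AspM}, and it is
closely tied to the fundamental group by mirror symmetry \cite{BK} and by
derived equivalence \cite{Add}. Little is known about which groups occur,
or even about which primes can divide their orders. Among the hypersurfaces
in toric fourfolds, Batyrev and Kreuzer \cite{BK} found sixteen families
with non-zero Brauer group, always of order $2$, $3$ or $5$. Gross and
Pavanelli \cite{GPav} gave an example with group $(\ZZ/8\ZZ)^2$, and there
is an example of Picard number one with a class of order $2$
(see \cite{HHLV}). We know of no simply connected Calabi-Yau threefold for
which a prime greater than $5$ has been shown to occur.

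We show here that such primes do occur. For each
\[
p\in\{7,11,13,17,19,29\}
\]
we construct a simply connected smooth projective Calabi-Yau threefold $X$
with $\Br(X)\cong\ZZ/p\ZZ$ and $h^{1,1}(X)=h^{1,2}(X)=1$
(Theorem \ref{main}). Together with \cite{BK}, this realizes every prime
less than $23$.

The threefolds are smoothings of a union of two blown-up $\PP^2$-bundles
over elliptic curves, meeting along an abelian surface. The method of
smoothing normal crossing varieties is due to Kawamata and Namikawa
\cite{KN}. It was developed for two components by Tyurin \cite{Tyu} and
Lee \cite{Lee}, and has already produced threefolds with Hodge numbers
$(1,1)$ (see \cite{Lee2}). Unions of two $\PP^2$-bundles along an abelian
surface were studied by Hulek and Ranestad \cite{HR}, and Sano \cite{Sano}
has smoothed normal crossing threefolds whose double locus is an abelian
surface. Our Brauer class is glued from two classes ramified along the
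double locus, in the spirit of Artin and Mumford \cite{AM}. Two points
need care. The blown-up curves have to be chosen so that the union is
projective, and for this we use complex multiplication. There is also an
obstruction to gluing the two classes, which we remove with an involution.

\section{The examples}

We work over $\CC$. Fix one of the six primes $p$, and with it the integers
$d_1,t,d_2,\ell_i,e_i$ in the left half of the following table. The right
half will be explained in a moment.
\[
\begin{array}{c|ccc||cccc}
p&(d_1,t,d_2)&(\ell_1,e_1)&(\ell_2,e_2)&C_1&C_2&N_1.C_1&N_1.C_2\\ \hline
7&(1,-1,1)&(1,5)&(1,5)&(3,7;4,-1)&(7,3;-1,4)&7&84\\
11&(3,2,1)&(1,12)&(2,8)&(9,4;4,-2)&(3,6;-1,5)&33&33\\
13&(1,-1,1)&(1,9)&(1,9)&(7,3;4,-1)&(3,7;-1,4)&39&52\\
17&(4,7,4)&(1,7)&(1,7)&(8,5;4,-1)&(5,8;-1,4)&17&17\\
19&(2,1,2)&(1,7)&(1,7)&(6,5;4,-1)&(5,6;-1,4)&19&57\\
29&(2,3,2)&(2,11)&(2,11)&(7,4;5,-2)&(4,7;-2,5)&29&29
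\end{array}
\]

The form $Q(x,y)=d_1x^2+txy+d_2y^2$ is positive definite, and its
discriminant is $-3$, $-7$, $-8$ or $-15$. It is therefore the normalized
norm form of an ideal $\mathfrak b$ in the ring of integers $R$ of an
imaginary quadratic field. Put $E_1=\CC/R$ and $E_2=\CC/\mathfrak b$. Then
$\Hom(E_1,E_2)=\mathfrak b$ has a basis $\varphi_1,\varphi_2$ with
$\deg(x\varphi_1+y\varphi_2)=Q(x,y)$.

Let $A=E_1\times E_2$, and let $F_i$ be the class of a fibre of the
projection $\pi_i:A\to E_i$. We regard $H^1(E_i)$ as a subgroup of
$H^1(A)$. The K\"unneth decomposition gives
\[
\NS(A)=\ZZ F_1\oplus\ZZ F_2\oplus\Hom(E_1,E_2),
\]
where a homomorphism $\varphi$ is viewed as a class in
$H^1(E_1)\otimes H^1(E_2)$. The pairing $(x,y)\mapsto\int_Ax\varphi y$
between $H^1(E_1,\ZZ)$ and $H^1(E_2,\ZZ)$ has determinant $\pm\deg\varphi$.
We write $(a,b;x,y)$ for $aF_1+bF_2+x\varphi_1+y\varphi_2$; this class has
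square $2(ab-Q(x,y))$. Define
\begin{align*}
L_1&=3F_2+\varphi_1,& N_i&=3L_i+d_iF_i,& C_1&=N_1+H_1-H_2,\\
L_2&=3F_1+\varphi_2,& H_i&=\ell_iL_i+e_iF_i,& C_2&=N_2+H_2-H_1.
\end{align*}
Thus $L_i.F_i=3$, $L_i^2=-2d_i$ and $N_i^2=0$, and the four classes
$F_i,L_i$ form a basis of $\NS(A)$. The right half of the table follows
from these definitions. By inspection:
\begin{enumerate}
\item[(a)] $3e_i-\ell_id_i$ is a positive multiple of $p$, and $p$ does not
divide $3(3+\ell_1+\ell_2)$.
\item[(b)] $C_i$ is primitive, $C_i^2=0$, and $C_i.(F_1+F_2)>0$.
\item[(c)] $N_1.C_1$ is odd. The greatest common divisor of $N_1.C_1$ and
$N_1.C_2$ is $p$, except that it is $33$ when $p=11$.
\end{enumerate}
By (b), $C_i$ is the class of an elliptic curve in $A$, which we also call
$C_i$. It is determined up to translation.

Choose a line bundle $\cL_i$ of class $L_i$. The bundle
$\cE_i=\pi_{i*}\cL_i$ has rank $3$ and degree $\chi(\cL_i)=-d_i$. Let
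$V_i=\PP(\cE_i)\to E_i$, with tautological class $\xi_i$. Then $A$ embeds in
$V_i$ as a family of plane cubics, and $\xi_i|_A=L_i$. The line bundle
$\cO(K_{V_i}+A)$ is pulled back from $E_i$ and is trivial on $A$, so it is
trivial. Hence $A\in|-K_{V_i}|$, and the normal bundle $\cN_i$ of $A$ in
$V_i$ is $\cL_i^{3}\otimes\pi_i^*\det\cE_i^{-1}$, of class $N_i$.

Let $\mu_i:Y_i\to V_i$ be the blow-up of $C_i$. The strict transform of $A$
is again isomorphic to $A$ and anticanonical, and we keep the same name for
it. Its normal bundle $\cN_i(-C_i)$ has class
\begin{equation}\label{normal}
N_i-C_i=H_{3-i}-H_i.
\end{equation}
We shall smooth $X_0=Y_1\cup_AY_2$ by means of the following result.

\begin{theorem}\label{smoothing}
Let $X_0=Y_1\cup_AY_2$ be a projective normal crossing variety, where the
$Y_i$ are smooth threefolds and $A$ is a smooth connected anticanonical
divisor in each. Suppose that $\cN_{A/Y_1}\otimes\cN_{A/Y_2}\cong\cO_A$.
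\begin{enumerate}
\item The dualizing sheaf of $X_0$ is trivial, and $X_0$ is the central
fibre of a proper flat map $f:\cX\to\Delta$ from a complex manifold to a
disk, whose other fibres are smooth.
\item Let $\hat Y_i\to Y_i$ be the real oriented blow-up along $A$. The
duality between the two normal bundles identifies the boundaries of
$\hat Y_1$ and $\hat Y_2$ with a single circle bundle $M\to A$. A nearby
fibre of $f$ is homeomorphic to $\hat Y_1\cup_M\hat Y_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) was proved in \cite[Theorem 4.2]{KN} under hypotheses that include
$H^1(Y_i,\cO)=0$. These were removed in \cite{CLM} and
\cite[Theorem 1.1]{FFR}; see \cite[Theorem 2.2]{Sano} for the form used
here. Part (2) is the standard description of a semistable degeneration
\cite{Cle}.
\end{proof}

\begin{lemma}\label{symmetric}
The line bundles $\cL_i$ and the curves $C_i$ can be chosen so that
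$\cN_{A/Y_1}\otimes\cN_{A/Y_2}\cong\cO_A$ and the involution $-1$ of $A$
extends to an involution $\iota_i$ of $Y_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
Begin with symmetric line bundles $\cL_i$ and with curves $C_i$ through the
origin. Then $-1$ extends to $V_i$ and preserves $C_i$, so it extends to
$Y_i$. The line bundle $\eta=\cN_1\otimes\cN_2(-C_1-C_2)$ is symmetric, and
lies in $\Pic^0(A)$ by \eqref{normal}. Hence $\eta$ is $2$-torsion.

Now translate both $\cL_1$ and $C_1$ by a point $u\in A[2]$. This preserves
the symmetry. It multiplies $\eta$ by
$\lambda_{N_1-C_1}(u)=\lambda_{N_1+C_1}(u)$, where
$\lambda_D:A\to\Pic^0(A)$ is the homomorphism attached to a class $D$. The
isogeny $\lambda_{N_1+C_1}$ has degree $(N_1.C_1)^2$, which is odd by (c).
So it is bijective on $2$-torsion, and some $u$ makes $\eta$ trivial.
\end{proof}

We fix such a choice from now on.

\begin{proposition}\label{CY}
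The variety $X_0$ is projective. A smooth fibre $X$ of $f$ sufficiently
close to $X_0$ is a simply connected projective threefold with $K_X\sim0$
and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$.
\end{proposition}

\begin{proof}
We use $F_i$ also for the fibre class of $V_i$, and $H_i$ for the class
$\ell_i\xi_i+e_iF_i$ on $V_i$. The divisor $A\subseteq V_i$ is nef, because
its restriction $N_i$ to itself is nef. It is also ample relative to $E_i$,
so $A+\epsilon F_i$ is ample for every $\epsilon>0$. Since
\begin{equation}\label{threeH}
3H_i=\ell_iA+(3e_i-\ell_id_i)F_i,
\end{equation}
the class $H_i$ is ample on $V_i$ by (a).

On $Y_i$, the class $\mu_i^*H_i+A$ restricts on $A$ to the ample class
$H_{3-i}$, by \eqref{normal}. It is clearly non-negative on curves not
contained in $A$, so it is nef. It is also $\mu_i$-ample. Therefore
$D_i=2\mu_i^*H_i+A$ is ample on $Y_i$, and
\[
D_1|_A=H_1+H_2=D_2|_A.
\]
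As $\Pic^0(A)=\Pic^0(E_1)\times\Pic^0(E_2)$, we may choose line bundles of
classes $D_1$ and $D_2$ whose restrictions to $A$ are isomorphic. They glue
to an ample line bundle on $X_0$. Theorem \ref{smoothing} now applies.

We have $H^q(Y_i,\cO)=H^q(E_i,\cO)$, and
$H^1(E_1,\cO)\oplus H^1(E_2,\cO)\to H^1(A,\cO)$ is an isomorphism. The
sequence $0\to\cO_{X_0}\to\cO_{Y_1}\oplus\cO_{Y_2}\to\cO_A\to0$ then gives
$H^1(X_0,\cO)=H^2(X_0,\cO)=0$. By semicontinuity the same holds on nearby
fibres, and $R^1f_*\cO$ and $R^2f_*\cO$ vanish near $0$. By the exponential
sequence, every line bundle on $X_0$ extends uniquely to the germ of $\cX$
along $X_0$. So the ample bundle extends, and the relative dualizing sheaf
is trivial. Thus $X$ is projective and $K_X\sim0$.

The kernel of the surjection
$\pi_1(\hat Y_i)=\pi_1(Y_i\setminus A)\to\pi_1(Y_i)=\pi_1(E_i)$ is normally
generated by a small loop around $A$. A fibre of $\mu_i$ over a point of
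$C_i$ is a $\PP^1$ meeting $A$ transversally in one point, so this loop is
null-homotopic. Hence $\pi_1(\hat Y_i)=\pi_1(E_i)$. Since $\pi_1(M)$
surjects onto $\pi_1(A)=\pi_1(E_1)\times\pi_1(E_2)$, van Kampen's theorem
shows that $X=\hat Y_1\cup_M\hat Y_2$ is simply connected.
\end{proof}

We turn to the Brauer group. The groups $H^*(Y_i,\ZZ)$ are torsion free.
Let
\[
g:H^1(A,\ZZ)\to H^3(Y_1,\ZZ)\oplus H^3(Y_2,\ZZ)
\]
be the pair of Gysin maps, and let $B\subseteq H^1(A,\QQ/\ZZ)$ be the kernel
of $g\otimes\QQ/\ZZ$.

\begin{lemma}\label{B}
$B\cong\ZZ/p\ZZ$. In particular $g$ is injective, and the torsion subgroup
of $\coker g$ is $\ZZ/p\ZZ$.
\end{lemma}

\begin{proof}
By Poincar\'e duality and the projection formula, $\chi\in B$ if and only if
$\int_A\chi\cdot(y|_A)=0$ for all $y\in H^3(Y_i,\ZZ)$, $i=1,2$. Now
$H^3(Y_i,\ZZ)=\xi_iH^1(E_i,\ZZ)\oplus H^1(C_i,\ZZ)$. The exceptional divisor
of $\mu_i$ meets $A$ transversally along $C_i$, so on the second summand
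restriction to $A$ is the Gysin map of $C_i\subseteq A$. Thus $B$ is defined
by the conditions
\begin{equation}\label{conditions}
\chi|_{C_i}=0,\qquad \int_A\chi L_ix=0\ \text{ for all }x\in H^1(E_i,\ZZ)
\qquad(i=1,2).
\end{equation}

We first find an element of order $p$. The classes $C_i$ and $N_i$ have
square zero and $C_1+C_2=N_1+N_2$, so
\[
C_1.C_2=N_1.N_2=N_1.C_1+N_1.C_2.
\]
This is a positive multiple of $p$ by (c). It is the index of
$H_1(C_1,\ZZ)+H_1(C_2,\ZZ)$ in $H_1(A,\ZZ)$, so there is a non-zero
$\chi\in H^1(A,\FF_p)$ vanishing on both curves. Then $\chi C_1=\chi C_2=0$
in $H^3(A,\FF_p)$. By \eqref{threeH} and (a) we have $3H_i\equiv\ell_iN_i$
modulo $p$, and therefore
\[
3C_1\equiv(3+\ell_1)N_1-\ell_2N_2,\qquad
3C_2\equiv-\ell_1N_1+(3+\ell_2)N_2.
\]
The determinant $3(3+\ell_1+\ell_2)$ is prime to $p$, so
$\chi N_1=\chi N_2=0$. For $x\in H^1(E_i,\ZZ)$ we have $F_ix=0$, and so
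$3\chi L_ix=\chi N_ix=0$. Hence $\chi\in B$.

Next we show that the order of $B$ divides $N_1.C_j$ for $j=1,2$. Choose
bases $z_1,z_2$ of $H^1(A/C_j,\ZZ)$ and $x_1,x_2$ of $H^1(E_1,\ZZ)$ with
$z_1z_2=C_j$ and $x_1x_2=F_1$. Consider the alternating form
$b(u,v)=\int_AuvL_1$ on $H^1(A,\ZZ)$. A class vanishing on $C_j$ is a
$\QQ/\ZZ$-combination of $z_1$ and $z_2$. So by \eqref{conditions}, $B$ is a
subgroup of the kernel of the matrix $P=(b(z_r,x_s))$ acting on
$(\QQ/\ZZ)^2$. The Pfaffian of $b$ in a positively oriented basis is
$L_1^2/2=-d_1$. Evaluating the Pfaffian on $z_1,z_2,x_1,x_2$ instead gives
\[
(C_j.L_1)(F_1.L_1)-\det P=-d_1\,(C_j.F_1).
\]
Thus $\det P=C_j.(3L_1+d_1F_1)=N_1.C_j$, as required.

By (c) this proves $B\cong\ZZ/p\ZZ$, except that for $p=11$ we must exclude
elements of order $3$. In that case let $\chi=\chi_1+\chi_2\in B$ with
$\chi_i\in H^1(E_i,\FF_3)$. Modulo $3$ we have $L_i\equiv\varphi_i$ and
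$C_2\equiv-\varphi_1-\varphi_2$, and $\deg\varphi_2=1$. The condition on
$L_2$ in \eqref{conditions} says that $\int\chi_1\varphi_2y=0$ for all
$y\in H^1(E_2,\ZZ)$, so $\chi_1=0$. The conditions on $L_1$ and $C_2$ then
give $\int\chi_2\varphi_1x=0$ and $\int\chi_2(\varphi_1+\varphi_2)x=0$ for
all $x\in H^1(E_1,\ZZ)$. Hence $\int\chi_2\varphi_2x=0$, and $\chi_2=0$.

Finally, $g$ is a map of finitely generated free groups. As $B$ is finite,
$g$ is injective and the torsion in its cokernel is isomorphic to $B$.
\end{proof}

\begin{theorem}\label{main}
For each $p\in\{7,11,13,17,19,29\}$, the simply connected projective
Calabi-Yau threefold $X$ of Proposition \ref{CY} satisfies
\[
\Br(X)\cong H^3(X,\ZZ)_{tors}\cong\ZZ/p\ZZ,\qquad
h^{1,1}(X)=h^{1,2}(X)=1.
\]
\end{theorem}

\begin{proof}
Write $X=\hat Y_1\cup_M\hat Y_2$, and let $c:X\to X_0$ be the map that
collapses $M$ onto $A$. Fix an orientation of the fibres of $M\to A$. Then
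$c_*\ZZ=\ZZ$, $R^1c_*\ZZ=\ZZ_A$, and the higher direct images vanish. Since
$H^1(X,\ZZ)=0$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{leray}
\begin{split}
0\to H^0(A)\to H^2(X_0)\to H^2(X)&\xrightarrow{\ \rho\ }H^1(A)\\
&\xrightarrow{\ \delta\ }H^3(X_0)\to H^3(X)\to H^2(A)
\end{split}
\end{equation}
with integer coefficients. Here $\rho$ is restriction to $M$ followed by
integration over the fibres. The corresponding sequence for
$\hat Y_i\to Y_i$ is the Gysin sequence of $A\subseteq Y_i$. So, up to a
sign on each summand, $\delta$ followed by restriction to $Y_1$ and $Y_2$ is
$g$. In particular $\delta$ is injective, by Lemma \ref{B}.

The map $H^1(Y_1)\oplus H^1(Y_2)\to H^1(A)$ is an isomorphism. Each
$H^2(Y_i)$ has rank $3$, and its image in $H^2(A)$ is generated by $F_i$,
$L_i$ and $C_i$. The image of $H^2(Y_1)\oplus H^2(Y_2)$ is therefore
$\NS(A)$, of rank $4$. The Mayer-Vietoris sequence of $X_0$ now shows that
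$H^2(X_0)$ has rank $2$, and gives an exact sequence
\begin{equation}\label{MV}
0\to H^2(A)/\NS(A)\to H^3(X_0)\to H^3(Y_1)\oplus H^3(Y_2).
\end{equation}
From \eqref{leray} we get $b_2(X)=1$. The Euler characteristics of $Y_i$,
$A$ and $M$ are all zero, so that of $X$ is zero as well. Hence
$h^{1,1}=h^{1,2}=1$.

We now bound the torsion from above. Since $H^2(A)$ is torsion free,
\eqref{leray} identifies $H^3(X)_{tors}$ with $(\coker\delta)_{tors}$. Since
$g$ is injective, \eqref{MV} identifies the kernel of
$\coker\delta\to\coker g$ with $H^2(A)/\NS(A)$. This group is torsion free
by the Lefschetz $(1,1)$ theorem. So $H^3(X)_{tors}$ injects into
$(\coker g)_{tors}\cong\ZZ/p\ZZ$.

It remains to show that $H^3(X)$ has $p$-torsion. Let
$\chi\in H^1(A,\FF_p)$ be a generator of $B$. Its Gysin image in
$H^3(Y_i,\FF_p)$ is zero, so there are classes
$\alpha_i\in H^2(\hat Y_i,\FF_p)$ with $\rho(\alpha_i)=\chi$. The involution
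$\iota_i$ of Lemma \ref{symmetric} lifts to $\hat Y_i$. It preserves the
orientation of the fibres of $M$ and acts by $-1$ on $H^1(A,\FF_p)$, so
$\rho(\iota_i^*\alpha_i)=-\chi$. As $p$ is odd, we may replace $\alpha_i$ by
$(\alpha_i-\iota_i^*\alpha_i)/2$ and assume that
$\iota_i^*\alpha_i=-\alpha_i$.

The restrictions of $\iota_1$ and $\iota_2$ to $M$ are both induced by
holomorphic automorphisms of the line bundle
$\cN_{A/Y_1}\cong\cN_{A/Y_2}^{-1}$ covering $-1$. Two such automorphisms
differ by a constant, so $\iota_1$ and $\iota_2$ induce the same map
$\iota^*$ on $H^2(M,\FF_p)$. The class
\[
\beta=\alpha_1|_M-\alpha_2|_M
\]
therefore satisfies $\iota^*\beta=-\beta$. On the other hand, its integral
over the fibres is zero, so $\beta$ is pulled back from $H^2(A,\FF_p)$.
There $-1$ acts trivially, so $\iota^*\beta=\beta$. Hence $\beta=0$.

By the Mayer-Vietoris sequence of $X$, the classes $\alpha_1$ and $\alpha_2$
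are the restrictions of a class $\alpha\in H^2(X,\FF_p)$, and
$\rho(\alpha)=\chi\ne0$. But $\rho$ vanishes on $H^2(X,\ZZ)$, because
$\delta$ is injective. So $\alpha$ does not lift to an integral class, and
its Bockstein is an element of order $p$ in $H^3(X,\ZZ)$.
\end{proof}

\begin{remark}
Lemma \ref{B} holds for any choice of the $\cL_i$ and $C_i$ in their
numerical classes. The symmetric choice was needed only to kill the gluing
obstruction $\beta$, and we make no claim about the lower bound for other
choices. We have not found a row of the table for $p=23$ or for any prime
greater than $29$. We do not know whether these primes occur, or whether the
primes dividing the orders of Brauer groups of Calabi-Yau threefolds are
bounded.
\end{remark}

\end{document}
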